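# Reaction-subdiffusion equations with species-dependent memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reaction can change how strongly a molecule is trapped, and hence its anomalous exponent. The reaction-subdiffusion equations of Alexander and Lawley allow species to differ in diffusivity and drift, but require a common memory kernel and constant reaction rates. We remove both restrictions. We derive equations with a matrix-valued memory kernel for species that each have their own Feller motion and Lévy subordinator and that react at space-dependent first-order rates. We prove that the law of a single molecule is the unique solution. As a special case, this makes the formal stochastic representation of Alexander and Lawley rigorous. For species with different stable exponents, we compute the kernel explicitly and obtain the equations as a limit of random walks. When reactions preserve the time already spent in a trap, the long-time exponent is the equilibrium average of the species' exponents, capped at one. Reaction rates can therefore switch a system between subdiffusion and normal diffusion, and spatially varying rates can cause anomalous aggregation even when the traps are the same everywhere.

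## 1. Introduction

Reaction-diffusion equations describe molecules that move through space while switching between chemical states. For $n$ species with first-order reactions, the concentration vector $\mathbf q=(\mathbf q_i)_{i=0}^{n-1}$ satisfies
$$
\partial_t\mathbf q=\mathcal L\mathbf q+R\mathbf q,\qquad \mathcal L=\operatorname{diag}(\mathcal L_0,\dots,\mathcal L_{n-1}),\tag{1}
$$
where $\mathcal L_i$ is the Fokker–Planck operator of species $i$ and $R$ is the matrix of reaction rates.

In crowded media, long trapping events can make the mean-squared displacement grow like $t^\alpha$ with $\alpha<1$. Since a trapped molecule can still react, the reaction rates then enter the transport term [2–6]. For species that move differently, Alexander and Lawley [1] derived
$$
\partial_t\mathbf q=\mathcal L\,e^{Rt}\mathcal D(e^{-Rt}\mathbf q)+R\mathbf q,\qquad \mathcal Df=\partial_t(M_0*f).\tag{2}
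$$
Here $M_0$ is a scalar memory kernel, typically $M_0(t)=t^{\alpha-1}/\Gamma(\alpha)$.

This result has three restrictions. First, all species share $M_0$, so they have the same exponent $\alpha$. Second, $R$ cannot depend on position, although spatially varying switching rates are a known source of intracellular gradients [7]. Third, the derivation assumes bounds on a random density, and the link between (2) and the associated stochastic process is only formal.

What replaces (2) when every species has its own memory? One cannot simply put a diagonal matrix of fractional derivatives between the two exponentials, because the resulting operator generally depends on the choice of time origin. We show that the equations are
$$
\partial_t\mathbf q=\mathcal L\big[\partial_t(\mathbf M*\mathbf q)-\mathbf M*(R\mathbf q)\big]+R\mathbf q,\tag{3}
$$
where $R=R(x)$, the symbol $*$ denotes convolution in time, and $\mathbf M(x,\cdot)$ is a nonnegative matrix kernel. Our main result (Theorems 2 and 4) is that the law of a reacting, subdiffusing molecule is the unique solution of (3). It holds for arbitrary Feller motions and arbitrary strictly increasing subordinators, so some species may diffuse normally. Equation (2) is the case $\mathbf M(t)=e^{Rt}M_0(t)$.

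The kernel depends on what a reaction does to a trapped molecule, and the main result covers every rule in a broad class. We focus on the rule in which the molecule keeps its age in the trap and escapes at the rate appropriate to its current species. If species $i$ has exponent $\alpha_i\in(0,1)$ and $A=\operatorname{diag}(\alpha_i)$, then
$$
\partial_t\mathbf M=\mathbf M\Big(R+\frac{A-I}{t}\Big),\qquad \mathbf M(t)=\operatorname{diag}\Big(\frac{t^{\alpha_i-1}}{\Gamma(\alpha_i)}\Big)\big(I+O(t)\big)\quad(t\to0).\tag{4}
$$

Under this rule, the long-time behavior is governed by
$$
\bar\alpha(x)=\sum_i\rho_i(x)\alpha_i,\tag{5}
$$
where $\rho(x)$ is the equilibrium distribution of $R(x)$. For constant rates, the mean-squared displacement has exponent $\min(\bar\alpha,1)$. For variable rates on a compact domain with $\min\bar\alpha<1$, the molecules collect where $\bar\alpha$ is smallest. Equation (2) cannot show either effect.

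Section 2 fixes notation and lists the standard results we use. Section 3 constructs the kernel and proves uniqueness. Section 4 constructs the stochastic process and proves that its law solves (3). Section 5 treats long times and section 6 gives examples. We close with a comparison to earlier work.

## 2. Preliminaries

Let $\Omega$ be a locally compact separable metric space and $E=\Omega\times\{0,\dots,n-1\}$. We view functions and measures on $E$ as column vectors and write $\langle\mu,f\rangle=\sum_i\int f_i\,d\mu_i$. Matrix functions of $x$ act on both by pointwise multiplication. We write $|\mu|$ for the total variation norm, $\|f\|$ for the supremum norm, $\mathbf e_i$ for the standard basis vectors, and $\mathbf 1$ for the vector of ones. A hat denotes the Laplace transform in $t$, with variable $s$.

We make three standing assumptions.

**Motion.** In internal time, species $i$ follows a conservative Feller process $X_i$ with generator $G_i$ on $C_0(\Omega)$. We let $\mathcal L_i$ be the adjoint of $G_i$ and put $G=\operatorname{diag}(G_i)$. This includes the diffusions with Lipschitz coefficients used in [1].

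**Memory.** Species $i$ has a subordinator $T_i$ with Laplace exponent
$$
\phi_i(s)=\beta_is+\int_0^\infty(1-e^{-sz})\,\nu_i(dz),\qquad w_i(t):=\nu_i((t,\infty)).
$$
We assume that $\beta_i>0$ or $\nu_i$ is infinite, so that $T_i$ is strictly increasing. Note that $\phi_i(s)/s=\beta_i+\widehat w_i(s)$. The *stable case* is $\beta_i=0$ and $w_i(t)=t^{-\alpha_i}/\Gamma(1-\alpha_i)$ with $\alpha_i\in(0,1)$ for all $i$. Normal diffusion is $\beta_i=1$, $\nu_i=0$.

**Reactions.** For $i\ne j$, the rate of the reaction $j\to i$ at $x$ is $R_{ij}(x)\ge0$. The matrix $R$ is bounded and continuous and has zero column sums. Put $r_j=-R_{jj}$ and $\bar r=\sup_{x,j}r_j(x)$.

We use the compensation and exponential formulas [8]. If $T$ is a subordinator with exponent $\phi$ and Lévy measure $\nu$, if $\chi\ge0$ is predictable, and if $g\ge0$ is bounded and deterministic, then
$$
\mathbb E\sum_{u:\,\Delta T(u)>0}\chi(u,\Delta T(u))=\mathbb E\iint\chi(u,z)\,\nu(dz)\,du,\qquad
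\mathbb E\,e^{-\int_0^ug\,dT}=e^{-\int_0^u\phi(g(u'))\,du'}.\tag{6}
$$

We also use the following facts about regular variation [9, Chapter 1].

- If $Z>0$ is regularly varying with index $-\alpha$, then $Z(\lambda t)/Z(t)\to\lambda^{-\alpha}$ locally uniformly in $\lambda>0$, and $\log Z(t)/\log t\to-\alpha$.
- If $Z$ is also locally integrable, then $\int_0^tZ$ is regularly varying with index $\max(1-\alpha,0)$. It is asymptotic to $tZ(t)/(1-\alpha)$ when $\alpha<1$.
- (Karamata's Tauberian theorem.) If $\mu\ge0$ is a measure and $b$ is regularly varying with index $\gamma\ge0$, then $\widehat\mu(s)\sim b(1/s)$ as $s\downarrow0$ if and only if $\mu([0,t])\sim b(t)/\Gamma(1+\gamma)$ as $t\to\infty$.

Finally, pointwise convergence of the Laplace transforms of nonnegative measures implies their vague convergence. We call this the continuity theorem.

## 3. Fractional reaction-subdiffusion equations

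### 3.1 Setup

Suppose a molecule of species $j$ enters a trap at $x$ with a *scheduled length* $z>0$. Its *age* is the time since entry. While it is trapped, its species $J$ is a Markov chain with rate matrix $R(x)$ and jump times $\tau_1<\tau_2<\cdots$.

When a reaction $k\to i$ occurs at an age $a$ below the current scheduled length $z$, that length is replaced by a sample $z'$ from a probability kernel $Q_{ik}(a,z;\cdot)$ on $[a,\infty)$. The trap ends at the first age $\zeta\in(0,\infty]$ that reaches the current scheduled length. We write $\mathbb P_{x,j,z}$ for this law and call $Q$ the *rule*. Three rules are of particular interest.

- **Aging:** $z'$ has the law of $\nu_i$ conditioned on $(a,\infty)$, and $z'=a$ if $w_i(a)=0$. The molecule keeps its age and adopts the escape rate of its new species.
- **Frozen:** $z'=z$. The species that entered the trap fixes its length.
- **Release:** $z'=a$. Every reaction frees the molecule.

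For any rule, define the occupation matrix
$$
W_{ij}(x,t)=\int\mathbb P_{x,j,z}(\zeta>t,\ J(t)=i)\,\nu_j(dz),\qquad t>0.
$$
We add an atom at $t=0$ for the time spent outside traps, so that
$$
\widehat W(x,s):=\operatorname{diag}(\beta_i)+\int_0^\infty e^{-st}W(x,t)\,dt.
$$
The matrix analog of the Laplace exponent is
$$
\Phi(x,s):=(sI-R(x))\,\widehat W(x,s).\tag{7}
$$

For the aging rule, conditioning on the path of $J$ gives, with $0/0:=0$,
$$
W_{ij}(x,t)=\mathbb E_{x,j}\Big[w_j(\tau_1\wedge t)\prod_{l:\,\tau_l<t}\frac{w_{J(\tau_l)}(\tau_{l+1}\wedge t)}{w_{J(\tau_l)}(\tau_l)};\ J(t)=i\Big].\tag{8}
$$
If the $w_i$ are positive and continuous and $H_i=-\log w_i$, then the Feynman–Kac formula for $J$ yields
$$
dW=RW\,dt-\operatorname{diag}(dH_i)\,W,\qquad t>0.\tag{9}
$$

### 3.2 The memory kernel

Define $\Lambda=\operatorname{diag}(\Lambda_j)$, a nonnegative matrix $B$, and a vector $\kappa$ by
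$$
\Lambda_j=\phi_j(s+r_j(x)),\qquad \kappa=\Phi^\top\mathbf 1=s\widehat W^\top\mathbf 1,
$$
$$
B_{ij}=\beta_jR_{ij}(x)1_{\{i\ne j\}}+\int\mathbb E_{x,j,z}\big[e^{-s\zeta};\ \tau_1<z,\ J(\zeta)=i\big]\,\nu_j(dz).
$$

**Lemma 1.** *Fix $s>0$ and let $\theta=\bar r/(s+\bar r)<1$. The matrices $\widehat W$, $\Phi$ and $B$ are bounded and continuous in $x$, and*
$$
\Phi=\Lambda-B,\qquad \kappa_j\ge(1-\theta)\Lambda_j,\qquad \sum_iB_{ij}\le\theta\Lambda_j.\tag{10}
$$
*There is a matrix $\mathbf M(x,dt)$ of nonnegative measures on $[0,\infty)$ such that $\widehat{\mathbf M}=\Phi^{-1}$ for all $s>0$. For each $s$, this transform is bounded in $x$.*

*Proof of Lemma 1.* If $\zeta>t$, then $z>t$ or $\tau_1<z$. Hence $\mathbb P_{x,j,z}(\zeta>t)\le1_{\{z>t\}}+1-e^{-\bar rz}$, and
$$
\sum_iW_{ij}(x,t)\le w_j(t)+\phi_j(\bar r).\tag{11}
$$
The law of $J$ on $[0,t]$ is continuous in $x$ in total variation, and the rule does not depend on $x$. Dominated convergence shows that $W(\cdot,t)$ and $\widehat W(\cdot,s)$ are bounded and continuous.

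The process $e^{-st}\mathbf e_{J(t)}+(sI-R)\int_0^te^{-st'}\mathbf e_{J(t')}\,dt'$ is a bounded martingale. Stopping it at $\zeta$ gives
$$
(sI-R)\,\mathbb E_{x,j,z}\int_0^\zeta e^{-st}\mathbf e_{J(t)}\,dt=\mathbf e_j-\mathbb E_{x,j,z}\big[e^{-s\zeta}\mathbf e_{J(\zeta)}\big].\tag{12}
$$
On $\{\tau_1>z\}$ we have $\zeta=z$ and $J(\zeta)=j$. The right side of (12) therefore equals
$$
(1-e^{-(s+r_j)z})\,\mathbf e_j-\mathbb E_{x,j,z}\big[e^{-s\zeta}\mathbf e_{J(\zeta)};\ \tau_1<z\big].
$$
Integrating against $\nu_j$ and adding $\beta_j(sI-R)\mathbf e_j$ gives $\Phi=\Lambda-B$.

Since $W_{jj}(x,t)\ge e^{-r_jt}w_j(t)$, we have $\kappa_j\ge s\Lambda_j/(s+r_j)\ge(1-\theta)\Lambda_j$. The last bound in (10) follows from $\sum_iB_{ij}=\Lambda_j-\kappa_j$.

Consequently $\Phi^{-1}=\Lambda^{-1}\sum_{k\ge0}(B\Lambda^{-1})^k$. The series converges uniformly in $x$, because $\Lambda_j\ge\phi_j(s)>0$ and the column sums of $B\Lambda^{-1}$ are at most $\theta$. Each entry of $B$ is the Laplace transform of a nonnegative measure, and so is $1/\Lambda_j=\mathbb E\int_0^\infty e^{-(s+r_j)T_j(u)}du$. The corresponding sum of convolutions defines $\mathbf M$. ∎

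### 3.3 Solutions and uniqueness

Consider families $\mathbf q(t)$, $t\ge0$, of finite signed measures on $E$ that are right-continuous against $C_0(E)$ and satisfy $|\mathbf q(t)|\le Ce^{Ct}$. Extend them by zero to $t<0$. The convolutions in (3) are taken in time at each fixed $x$ and are measures on $E\times[0,\infty)$.

We call $\mathbf q$ a *solution of (3) with initial datum $\mathbf q^0$* if, for every $f\in\operatorname{dom}G$,
$$
\partial_t\langle\mathbf q,f\rangle=\langle\mathbf q^0,f\rangle\delta(t)+\big\langle\partial_t(\mathbf M*\mathbf q)-\mathbf M*(R\mathbf q),\,Gf\big\rangle+\langle R\mathbf q,f\rangle
$$
in the sense of distributions on $\mathbb R$.

Put $\widehat m=\widehat{\mathbf M}(sI-R)\widehat{\mathbf q}$. Taking Laplace transforms and using (7), we see that $\mathbf q$ is a solution if and only if, for all large $s$,
$$
\widehat{\mathbf q}=\widehat W\widehat m,\qquad \langle\widehat m,(\Phi^\top-G)f\rangle=\langle\mathbf q^0,f\rangle\quad\text{for all }f\in\operatorname{dom}G.\tag{13}
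$$

For bounded Borel $g$, define
$$
(Ug)_j(x)=\mathbb E_x\int_0^\infty e^{-\int_0^u\Lambda_j(X_j(u'),s)\,du'}g_j(X_j(u))\,du.
$$
By the Feynman–Kac formula, $U=(\Lambda-G)^{-1}$ on $C_0(E)$. Since $U\Lambda\mathbf 1=\mathbf 1$ and $B^\top\mathbf 1\le\theta\Lambda\mathbf 1$, the positive operator $UB^\top$ has norm at most $\theta$ on bounded Borel functions.

**Theorem 2.** *For every $s>0$, the map $\Phi^\top-G:\operatorname{dom}G\to C_0(E)$ is a bijection with inverse*
$$
\mathcal R_s=\sum_{k\ge0}(UB^\top)^kU.
$$
*For every finite signed measure $\mathbf q^0$, equation (3) has at most one solution.*

*Proof of Theorem 2.* On $\operatorname{dom}G$ we have $\Phi^\top-G=(\Lambda-G)(I-UB^\top)$. The operator $I-UB^\top$ is invertible on $C_0(E)$. Because $UB^\top$ maps $C_0(E)$ into $\operatorname{dom}G$, both $I-UB^\top$ and its inverse preserve $\operatorname{dom}G$. This proves the first claim.

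By (13), $\langle\widehat m,g\rangle=\langle\mathbf q^0,\mathcal R_sg\rangle$ for all $g\in C_0(E)$. This determines $\widehat{\mathbf q}(s)$ for large $s$, and hence determines $\mathbf q$ by right-continuity. ∎

### 3.4 The kernel for species-dependent exponents

**Theorem 3.** *In the stable case with the aging rule, $\mathbf M$ has a density that satisfies (4). Its rows are*
$$
\mathbf e_i^\top\mathbf M(x,t)=\frac{t^{\alpha_i-1}}{\Gamma(\alpha_i)}\sum_{k\ge0}\mathbf a_{i,k}t^k,\qquad
\mathbf a_{i,0}=\mathbf e_i^\top,\quad \mathbf a_{i,k}=\mathbf a_{i,k-1}R(x)\big((k+\alpha_i)I-A\big)^{-1}.\tag{14}
$$

*Proof of Theorem 3.* Fix $x$ and let $N(t)$ be the matrix whose rows are given by (14). Since $k+\alpha_i-\alpha_l\ge k\alpha_i$ for $k\ge1$, the power series is entire and bounded by $e^{Ct}$. Comparing coefficients shows that $N$ satisfies (4).

In the stable case, (9) reads $W'=(R-A/t)W$. Thus
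$$
(tN)'=(tN)R+NA,\qquad (tW)'=R(tW)+(I-A)W.
$$
Both $tN$ and $tW$ vanish as $t\to0$. For large $s$, the Laplace transforms therefore satisfy
$$
\widehat N'(sI-R)=-\widehat NA,\qquad (sI-R)\widehat W'=(A-I)\widehat W.
$$
It follows that
$$
\frac{d}{ds}\big[\widehat N(sI-R)\widehat W\big]=\widehat N\big(-A+I+(A-I)\big)\widehat W=0.
$$

It remains to identify the constant value of $\widehat N\Phi$. Splitting (8) according to whether $\tau_1>t$ gives
$$
|W_{ij}(t)-\delta_{ij}w_j(t)|\le r_j\int_0^tw_j=O(t^{1-\alpha_j}).
$$
Hence $\widehat W=(I+O(1/s))s^{A-I}$ as $s\to\infty$. Likewise, (14) gives $\widehat N=s^{-A}(I+O(1/s))$. The $(i,j)$ entry of $\widehat N\Phi$ is thus $\delta_{ij}+O(s^{\alpha_j-\alpha_i-1})$. This tends to $\delta_{ij}$ because $|\alpha_j-\alpha_i|<1$. Therefore $\widehat N=\Phi^{-1}$ for large $s$, and $\mathbf M(x,dt)=N(t)\,dt$. ∎

## 4. Stochastic representation

### 4.1 Probabilistic construction

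We build the position $Y$ and species $J$ of a molecule from successive *cycles*. To start a cycle at $(x,j)$, take a copy $X$ of $X_j$ started at $x$ and an independent copy $T$ of $T_j$. Set
$$
S(t)=\inf\{u:T(u)>t\},\qquad Y^0(t)=X(S(t)).
$$
Each interval $[T(u-),T(u))$ is a trap at $X(u)$ with scheduled length $\Delta T(u)$.

Let $\sigma$ be the first time at which $\int_0^tr_j(Y^0(t'))\,dt'$ exceeds an independent unit exponential variable. Before $\sigma$, set $(Y,J)=(Y^0,j)$. At time $\sigma$, the species changes to $i\neq j$ with probability $R_{ij}/r_j$, evaluated at $Y^0(\sigma)$. There are two cases.

- If $\sigma$ is not in a trap, the cycle ends at $\Theta=\sigma$.
- If $\sigma\in[T(u-),T(u))$, the molecule stays at $X(u)$ and the trap continues as in section 3.1. The cycle ends at $\Theta=T(u-)+\zeta$.

A new cycle then starts from the current position and species. Each cycle lasts at least an exponential time of rate $\bar r$, so there is no explosion. The paths of $(Y,J)$ are right-continuous.

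**Theorem 4.** *For any rule and any initial law $\mathbf q^0$, the law $\mathbf q(t)$ of $(Y(t),J(t))$ is the unique solution of (3). Moreover, (13) holds for all $s>0$, and $\widehat m$ is the Laplace transform of a nonnegative measure $m$ on $E\times[0,\infty)$.*

By linearity, (3) has exactly one solution for every finite signed initial measure. The evolution preserves positivity and mass.

*Proof of Theorem 4.* Fix $s>0$ and $f\in C_0(E)$, and let
$$
v_j(x)=\mathbb E_{x,j}\int_0^\infty e^{-st}f(Y(t),J(t))\,dt.
$$
For the first cycle, put
$$
\Xi(u)=\int_{(0,u]}\big(s+r_j(X(u'))\big)\,dT(u')=\int_0^{T(u)}\big(s+r_j(Y^0(t))\big)\,dt.
$$
Then $e^{-sT(u-)}\,\mathbb P(\sigma>T(u-)\mid X,T)=e^{-\Xi(u-)}$. Given $X$, $T$ and the event $\{\sigma>T(u-)\}$, the trap at internal time $u$ has law $\mathbb P_{X(u),j,\Delta T(u)}$. The map $S$ sends Lebesgue measure outside the traps to $\beta_j\,du$. Hence
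$$
\mathbb E\int_0^\Theta e^{-st}f(Y,J)\,dt=\mathbb E\Big[\beta_j\int_0^\infty e^{-\Xi(u)}f_j(X(u))\,du+\sum_{u:\,\Delta T(u)>0}e^{-\Xi(u-)}h\big(X(u),\Delta T(u)\big)\Big],
$$
where $h(x,z)=\mathbb E_{x,j,z}\int_0^\zeta e^{-st}f(x,J(t))\,dt$.

We have $\beta_jf_j(x)+\int h(x,z)\,\nu_j(dz)=(\widehat W^\top f)_j(x)$. Conditioning on $X$ and applying both formulas in (6) gives
$$
\mathbb E\int_0^\Theta e^{-st}f(Y,J)\,dt=(U\widehat W^\top f)_j(x).
$$

The cycle ends either with a reaction outside a trap or at the end of a trap that contains a reaction. For bounded Borel $g$, we can thus repeat the computation with $f_j$ replaced by $\sum_{i\ne j}R_{ij}g_i$ and $h(x,z)$ replaced by $\mathbb E_{x,j,z}[e^{-s\zeta}g(x,J(\zeta));\tau_1<z]$. This gives
$$
\mathbb E\big[e^{-s\Theta}g(Y(\Theta),J(\Theta))\big]=(UB^\top g)_j(x).
$$

Restarting at $\Theta$ now yields $v=U\widehat W^\top f+UB^\top v$. Since $v$ is bounded and $\|UB^\top\|<1$,
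$$
v=\mathcal R_s\widehat W^\top f.\tag{15}
$$
Define $\widehat m$ by $\langle\widehat m,g\rangle=\langle\mathbf q^0,\mathcal R_sg\rangle$. Then (15) says that $\widehat{\mathbf q}=\widehat W\widehat m$, and (13) follows from Theorem 2. So $\mathbf q$ is the unique solution.

Finally,
$$
(Ug)_j(x)=\mathbb E\int_0^\infty e^{-sT(u)}1_{\{\sigma>T(u)\}}g_j(X(u))\,du.
$$
Thus $U$, like $B$, is the Laplace transform in $s$ of a nonnegative kernel. The same is then true of $\mathcal R_s$, which gives $m$. ∎

### 4.2 A common subordinator

In [1], a chain $J$ with constant rates is independent of a driftless subordinator $T$. A diffusion $X$ has coefficients that switch according to $J(T(u))$, and $Y=X\circ S$.

**Corollary 5.** *Suppose all species have the same driftless subordinator, and let $\widehat M_0=1/\phi$. For the aging and frozen rules, $\mathbf M(x,dt)=e^{R(x)t}M_0(dt)$, and (3) is (2) with $R=R(x)$. In particular, the law of the process constructed in [1] is the unique solution of (2).*

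*Proof of Corollary 5.* For both rules $W=w(t)e^{Rt}$; for the aging rule, the product in (8) telescopes. Since $w*M_0=1$, we have $W*(e^{R\cdot}M_0)=e^{Rt}$. Taking transforms gives $\mathbf M=e^{Rt}M_0$. Then
$$
e^{Rt}\partial_t\big(M_0*(e^{-R\cdot}\mathbf q)\big)=\partial_t(\mathbf M*\mathbf q)-\mathbf M*(R\mathbf q),
$$
so (3) is (2).

For the process of [1], let $\sigma$ be the first jump time of $J$ and put $u=S(\sigma)$. Almost surely $T(u-)<\sigma<T(u)$, because the range of $T$ has measure zero. The diffusion $X$ has the coefficients of the initial species up to internal time $u$. The position $Y$ then stays at $X(u)$ until time $T(u)$, while $J$ keeps jumping. By the strong Markov property, the construction restarts at time $T(u)$ from $(X(u),J(T(u)))$. This is exactly one cycle with the frozen rule, so Theorem 4 applies. ∎

### 4.3 Convergence of random walks

We next show that the aging rule arises from an elementary random walk. Take $\alpha_i\in(0,1)$ and define $\varepsilon_i>0$ by $\varepsilon_i^{\alpha_i}=\varepsilon/\Gamma(1-\alpha_i)$.

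Let $(Y^\varepsilon,J^\varepsilon)$ start with law $\mathbf q^0$ and age zero. It reacts at the rates $R(Y^\varepsilon)$. While its species is $i$, it jumps at rate $\alpha_i/(a+\varepsilon_i)$, where $a$ is the time since its last jump. The new position is drawn from a Markov kernel $P_i^\varepsilon$. Put $P^\varepsilon=\operatorname{diag}(P_i^\varepsilon)$, and assume that $\varepsilon^{-1}(P^\varepsilon g-g)\to Gg$ uniformly for every $g$ in a core of $G$.

**Theorem 6.** *Let $\mathbf q$ solve (3) with the kernel (14). For all $f\in C_0(E)$ and $t>0$,*
$$
\lim_{\varepsilon\to0}\int_0^t\mathbb Ef(Y^\varepsilon(t'),J^\varepsilon(t'))\,dt'=\int_0^t\langle\mathbf q(t'),f\rangle\,dt'.
$$

*Proof of Theorem 6.* Define $W^\varepsilon$ by (8) with each $w_i$ replaced by $w_i(\cdot+\varepsilon_i)$. Starting from $(x,j)$, the probability of being species $i$ at time $t$ without having jumped is $\varepsilon W^\varepsilon_{ij}(x,t)$.

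The integrand in (8) converges as $\varepsilon\to0$ and is bounded by $w_j(\tau_1\wedge t)$. The law of $J$ on $[0,t]$ has density at most $e^{n\bar rt}$ with respect to the chain whose off-diagonal rates all equal $\bar r$. Hence $W^\varepsilon(x,t)\to W(x,t)$ uniformly in $x$ for each $t$. The bound $W^\varepsilon_{ij}\le w_j(t)+\bar r\int_0^tw_j$ then shows that $\widehat W^\varepsilon\to\widehat W$ and $\Phi^\varepsilon:=(sI-R)\widehat W^\varepsilon\to\Phi$ uniformly in $x$.

Apply (12) with $\zeta$ the first jump time. It shows that the nonnegative matrix with columns $\mathbb E_{x,j}[e^{-s\zeta}\mathbf e_{J(\zeta)}]$ equals $I-\varepsilon\Phi^\varepsilon$. Let $v^\varepsilon$ be the analog of $v$ for the walk. Conditioning on the first jump gives $\mathcal A_\varepsilon v^\varepsilon=(\widehat W^\varepsilon)^\top f$, where
$$
\mathcal A_\varepsilon=\varepsilon^{-1}\big(I-(I-\varepsilon\Phi^\varepsilon)^\top P^\varepsilon\big)=(\Phi^\varepsilon)^\top P^\varepsilon-\varepsilon^{-1}(P^\varepsilon-I).
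$$

Let $c=\frac12\inf\kappa$, which is positive by (10). For small $\varepsilon$, the operator $(I-\varepsilon\Phi^\varepsilon)^\top P^\varepsilon$ has norm at most $1-c\varepsilon$. Hence $\|\mathcal A_\varepsilon^{-1}\|\le1/c$. For $g$ in the core, $\mathcal A_\varepsilon g\to(\Phi^\top-G)g$ uniformly, so (15) gives
$$
\limsup_{\varepsilon\to0}\|v^\varepsilon-g\|\le c^{-1}\|(\Phi^\top-G)(v-g)\|.
$$
Letting $g\to v$ in the graph norm proves that $v^\varepsilon\to v$ uniformly for every $s>0$. The continuity theorem, applied to the positive and negative parts of $f$, finishes the proof. ∎

## 5. Long-time behavior

Throughout this section we use the aging rule and make the following assumptions.

- Each $w_i$ is positive, continuous, and regularly varying at infinity with index $-\alpha_i<0$.
- Each $R(x)$ is irreducible, with invariant distribution $\rho(x)$.
- Either $R$ is constant or $\Omega$ is compact.

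We allow $\alpha_i>1$, in which case species $i$ on its own diffuses normally at long times. Define $\bar\alpha$ by (5), and put $\alpha_*=\min\bar\alpha$ and $F_j=\sum_iW_{ij}$.

### 5.1 Averaging inside and between traps

**Lemma 7.** *As $t\to\infty$, uniformly in $x$ and locally uniformly in $\lambda>0$,*
$$
\frac{W_{ij}(x,t)}{F_j(x,t)}\to\rho_i(x),\qquad \frac{F_j(x,\lambda t)}{F_j(x,t)}\to\lambda^{-\bar\alpha(x)},\qquad \frac{\log F_j(x,t)}{\log t}\to-\bar\alpha(x).
$$
*In the stable case, $F_j(x,t)=c_j(x)t^{-\bar\alpha(x)}(1+O(1/t))$, where $c_j$ is positive and continuous.*

*Proof of Lemma 7.* Let $p(t)=W(x,t)\mathbf e_j/F_j(x,t)$ and $\epsilon(t)=\sum_i(H_i(t+1)-H_i(t))$. Regular variation implies $\epsilon(t)\to0$. By (8) and the Markov property,
$$
e^{-\epsilon(t)}e^RW(t)\le W(t+1)\le e^RW(t)
$$
entrywise. Thus $p(t+1)$ lies between $e^{-\epsilon(t)}e^Rp(t)$ and $e^{\epsilon(t)}e^Rp(t)$.

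The entries of $e^{R(x)}$ are bounded below uniformly in $x$. So $e^{R(x)}$ contracts vectors with zero sum in the $\ell^1$ norm by a fixed factor $\vartheta<1$. Therefore
$$
\|p(t+1)-\rho\|_1\le\vartheta\|p(t)-\rho\|_1+e^{\epsilon(t)}-1,
$$
and $p(t)\to\rho$ uniformly in $x$.

Summing (9) over a column gives
$$
d\log F_j=-\sum_ip_i\,dH_i.\tag{16}
$$
Each $H_i$ is nondecreasing, with $H_i(\lambda t)-H_i(t)\to\alpha_i\log\lambda$ and $H_i(t)/\log t\to\alpha_i$. Also, $F_j(x,1)$ lies between $e^{-\bar r}w_j(1)$ and the bound in (11). Integrating (16) proves the other two limits.

In the stable case $\epsilon(t)=O(1/t)$, so the recursion gives $p=\rho+O(1/t)$. Then (16) shows that $\log F_j+\bar\alpha\log t$ converges uniformly at rate $O(1/t)$. ∎

For compact $\Omega$ we need one species that explores the domain.

**(D)** There are a species $i_0$, a time $u_0>0$, and a measure $\mu_0$ with full support in $\Omega$ such that $\mathbb P_x(X_{i_0}(u_0)\in\cdot)\ge\mu_0$ for all $x$.

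For example, (D) holds for a smooth uniformly elliptic diffusion on a torus, or for reflected Brownian motion in a smooth bounded domain.

**Lemma 8.** *Let $\Omega$ be compact and assume (D). Then $\omega(s):=\|\kappa(\cdot,s)\|\to0$ as $s\downarrow0$. There is a probability measure $\pi$ on $E$, independent of $\mathbf q^0$ and with a spatial marginal of full support, such that for all continuous $g$,*
$$
\Big|\frac{\langle\widehat m(s),g\rangle}{|\widehat m(s)|}-\langle\pi,g\rangle\Big|\le C\omega(s)\|g\|,\qquad
\Big|\frac1{|\widehat m(s)|}-\bar\kappa(s)\Big|\le C\omega(s)^2,\tag{17}
$$
*where $\bar\kappa(s)=\langle\pi,\kappa(\cdot,s)\rangle$. If $\Omega$ is a single point, then every entry of $\pi$ is positive.*

*Proof of Lemma 8.* We have $\kappa_j=s\beta_j+s\int_0^\infty e^{-st}F_j\,dt$. Thus $\omega(s)\to0$ by (11) and Lemma 7.

The entries of $\Phi=\Lambda-B$ are nondecreasing in $s$, and its column sums lie in $[0,\omega(s)]$. Hence $\Phi(\cdot,s)$ converges uniformly as $s\downarrow0$ to a continuous matrix $\Phi_0$ with zero column sums. Moreover,
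$$
\|(\Phi-\Phi_0)^\top h\|\le\omega(s)\|h\|.
$$

For $i\ne j$ we have $-(\Phi_0)_{ij}\ge B_{ij}(x,1)>0$. Indeed, since $R(x)$ is irreducible and all tails are positive, a trap entered as species $j$ can end as species $i$. By compactness, these entries are bounded above and below by positive constants.

It follows that $G-\Phi_0^\top$ generates the Feller semigroup $\mathcal P_u$ of a process that moves according to $G$ and switches species at the rates $-\Phi_0$. This process is in species $i_0$ at time $1$ with probability bounded below. Given its subsequent motion, it stays in that species for a further time $u_0$ with probability bounded below. So (D) gives $\mathcal P_{1+u_0}((x,j),\cdot)\ge c\,\mu_0\otimes\delta_{i_0}$ for some $c>0$.

By Doeblin's theorem, there is a unique invariant law $\pi$, and $\|\mathcal P_ug-\langle\pi,g\rangle\|\le Ce^{-u/C}\|g\|$. It satisfies $\pi\ge c\,\mu_0\otimes\delta_{i_0}$. When $\Omega$ is a point, $\pi$ is positive by irreducibility.

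The function $h=\int_0^\infty(\mathcal P_ug-\langle\pi,g\rangle)\,du$ belongs to $\operatorname{dom}G$. It satisfies $(\Phi_0^\top-G)h=g-\langle\pi,g\rangle$ and $\|h\|\le C\|g\|$. Taking $f=h$ in (13) gives
$$
\big|\langle\widehat m,g\rangle-|\widehat m|\langle\pi,g\rangle\big|\le(1+\omega|\widehat m|)\|h\|.
$$
Taking $f=\mathbf 1$ in (13) gives $1=\langle\widehat m,\kappa\rangle\le\omega|\widehat m|$. Together these prove the first bound in (17). The second is the case $g=\kappa$. ∎

### 5.2 The effective anomalous exponent

Suppose $R$ is constant. Then $W$, $\Phi$ and $\mathbf M$ do not depend on $x$. Let $\pi$ and $\bar\kappa$ be given by Lemma 8 for a one-point space. We write $E_\gamma$ for the Mittag-Leffler function.

**Theorem 9.** *Let $\Omega=\mathbb R^d$ and $\mathcal L=\mathbf K\Delta$, where $\mathbf K=\operatorname{diag}(K_i)$ and $K_i>0$. Let $Y(0)=0$, and let $J(0)$ have law $\mathbf p$. Put*
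$$
\gamma=\min(\bar\alpha,1),\qquad \bar K=\sum_i\pi_iK_i,\qquad b(t)=\bar K/\bar\kappa(1/t).
$$
*Then $b$ is regularly varying with index $\gamma$, and*
$$
\mathbb E|Y(t)|^2=2d\,\mathbf 1^\top\mathbf K\,\mathbf M([0,t])\,\mathbf p\sim\frac{2d\,b(t)}{\Gamma(1+\gamma)}\quad\text{as }t\to\infty.\tag{18}
$$
*For each $t>0$, as $c\to\infty$, the variable $Y(ct)/\sqrt{b(c)}$ converges in law. The limit has characteristic function $E_\gamma(-|k|^2t^\gamma)$, which is the Fourier transform of the fundamental solution of the diffusion equation of order $\gamma$ in time.*

*In the stable case $b(t)\sim Ct^{\bar\alpha}$. If $\bar\alpha>1$, then $b(t)\sim Ct$.*

*Proof of Theorem 9.* By Lemma 7, $Z=\sum_j\pi_jF_j$ is regularly varying with index $-\bar\alpha$. We have
$$
\bar\kappa(s)=s\Big(\sum_j\pi_j\beta_j+\widehat Z(s)\Big).
$$
By the results quoted in section 2, $\bar\kappa$ is regularly varying at zero with index $\gamma$. The last two claims follow from $Z(t)\sim Ct^{-\bar\alpha}$ in the stable case and from $\int_0^\infty Z<\infty$ when $\bar\alpha>1$.

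On a one-point space, $\widehat m=\widehat{\mathbf M}\mathbf p$ and $\omega\le\bar\kappa/\min_j\pi_j$. Hence (17) gives
$$
\bar\kappa(s)\,\widehat{\mathbf M}(s)\to\pi\mathbf 1^\top\quad\text{as }s\downarrow0.\tag{19}
$$

Reactions and traps do not depend on position here. Conditional on them, $Y(t)$ is a centered Gaussian vector with covariance $2V(t)I$. The continuous nondecreasing process $V(t)$ is the sum over species of $K_i$ times the internal time spent in species $i$. Thus $\mathbb Ee^{\mathrm ik\cdot Y(t)}=\mathbb Ee^{-\xi V(t)}$ with $\xi=|k|^2$.

Take the Fourier transform of (13) and use $\mathbf 1^\top\widehat W=s^{-1}\mathbf 1^\top\Phi$ to obtain
$$
\int_0^\infty e^{-st}\,\mathbb Ee^{-\xi V(t)}\,dt=\mathbf 1^\top\widehat W(\Phi+\xi\mathbf K)^{-1}\mathbf p=\frac1s\,\mathbf 1^\top(I+\xi\mathbf K\widehat{\mathbf M})^{-1}\mathbf p.\tag{20}
$$
Differentiating at $\xi=0$, which monotone convergence justifies, gives $\mathbb EV(t)=\mathbf 1^\top\mathbf K\mathbf M([0,t])\mathbf p$. Now (19) and Karamata's Tauberian theorem prove (18).

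Next, replace $(s,\xi)$ in (20) by $(s/c,\xi/b(c))$. By (19),
$$
\mathbf K\widehat{\mathbf M}(s/c)/b(c)\to s^{-\gamma}\,\mathbf K\pi\mathbf 1^\top/\bar K.
$$
The rank-one matrix $\mathbf K\pi\mathbf 1^\top/\bar K$ has left eigenvector $\mathbf 1^\top$ with eigenvalue one. Therefore
$$
\int_0^\infty e^{-st}\,\mathbb Ee^{-\xi V(ct)/b(c)}\,dt\to\frac{s^{\gamma-1}}{s^\gamma+\xi},
$$
which is the Laplace transform of $E_\gamma(-\xi t^\gamma)$. The functions $t\mapsto\mathbb Ee^{-\xi V(ct)/b(c)}$ are monotone, and the limit is continuous. So they converge for every $t>0$, and Lévy's theorem gives convergence in law. ∎

### 5.3 Aggregation caused by reaction rates

**Theorem 10.** *Let $\Omega$ be compact, assume (D), and let $\mathbf q^0$ be any probability measure. Put $Z(t)=|W(\cdot,t)\pi|$ and $\mathbf q^*(t)=W(\cdot,t)\pi/Z(t)$.*

*(i) If $\alpha_*<1$, then $|\mathbf q(t)-\mathbf q^*(t)|\to0$, and $\bar\alpha(Y(t))\to\alpha_*$ in probability. In the stable case, $\mathbf q^*(t)$ may be replaced by*
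$$
\frac{\rho(x)\,t^{-\bar\alpha(x)}\mu(dx)}{\int t^{-\bar\alpha}\,d\mu},\qquad \mu=\sum_jc_j\pi_j.\tag{21}
$$

*(ii) If $\alpha_*>1$, then $t^{-1}\int_0^t\mathbf q(t')\,dt'$ converges weakly to $\widehat W(\cdot,0)\pi/|\widehat W(\cdot,0)\pi|$, whose spatial marginal has full support.*

*Proof of Theorem 10.* (i) Lemma 7 and the full support of the spatial marginal of $\pi$ give $Z(t)=t^{-\alpha_*+o(1)}$. They also show that the mass $\mathbf q^*(t)$ assigns to $\{\bar\alpha\ge\alpha_*+\delta\}$ tends to zero for each $\delta>0$. Applying Lemma 7 again, $Z$ is regularly varying with index $-\alpha_*$.

Consequently $\bar\kappa(s)\sim\Gamma(1-\alpha_*)Z(1/s)$. Lemma 7 also gives $\omega(s)\le s^{\alpha_*+o(1)}$, so $\omega^2=o(\bar\kappa)$. By (17),
$$
|\widehat m(s)|\sim\frac1{\Gamma(1-\alpha_*)Z(1/s)}.\tag{22}
$$

Let $t_k\to\infty$, and let $f_k:E\to[0,1]$ be continuous with $\langle\mathbf q^*(t_k),f_k\rangle\to\ell$. Put $g_k=W(\cdot,t_k)^\top f_k/Z(t_k)$. Then $\langle\pi,g_k\rangle\to\ell$ and $\|g_k\|\le t_k^{o(1)}$. Define measures on $[0,\infty)$ by
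$$
m_k([0,y])=Z(t_k)\,\big\langle m(\cdot\times[0,t_ky]),\,g_k\big\rangle.
$$
Since $\omega(s/t_k)\|g_k\|\to0$, (17) and (22) give $\widehat m_k(s)\to\ell s^{-\alpha_*}/\Gamma(1-\alpha_*)$. By the continuity theorem,
$$
m_k(dy)\to\frac{\ell\,y^{\alpha_*-1}\,dy}{\Gamma(\alpha_*)\Gamma(1-\alpha_*)}\quad\text{vaguely}.
$$

For continuous $f\ge0$, the identity $\widehat{\mathbf q}=\widehat W\widehat m$ implies that, for almost every $t$,
$$
\langle\mathbf q(t),f\rangle\ge\int_{[0,t)}\big\langle m(\cdot\times dt'),\,W(\cdot,t-t')^\top f\big\rangle.
$$
The left side is right-continuous in $t$, and the right side is lower semicontinuous by Fatou's lemma. So the inequality holds for every $t$.

Fix $\delta\in(0,1)$. By Lemma 7 and $\bar\alpha\ge\alpha_*$,
$$
W(x,(1-y)t)\ge(1-o(1))(1-y)^{-\alpha_*}W(x,t)
$$
entrywise, uniformly in $x$ and $y\in[0,1-\delta]$. Hence
$$
\liminf_k\langle\mathbf q(t_k),f_k\rangle\ge\ell\int_0^{1-\delta}\frac{y^{\alpha_*-1}(1-y)^{-\alpha_*}}{\Gamma(\alpha_*)\Gamma(1-\alpha_*)}\,dy.
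$$
The right side tends to $\ell$ as $\delta\to0$. The same argument applies to $\mathbf 1-f_k$, and both $\mathbf q$ and $\mathbf q^*$ have mass one. Therefore $\langle\mathbf q(t_k)-\mathbf q^*(t_k),f_k\rangle\to0$.

Every sequence $(t_k,f_k)$ has a subsequence along which $\ell$ exists, so this proves convergence in total variation. Formula (21) follows from Lemma 7.

(ii) By (11) and Lemma 7, $W(x,\cdot)$ has an integrable bound that is uniform in $x$. Thus $\widehat W(\cdot,s)\to\widehat W(\cdot,0)$ uniformly, $\omega(s)=O(s)$, and $\bar\kappa(s)\sim s|\widehat W(\cdot,0)\pi|$. For continuous $f\ge0$, (17) gives
$$
s\langle\widehat{\mathbf q}(s),f\rangle=s\langle\widehat m,\widehat W^\top f\rangle\to\frac{\langle\widehat W(\cdot,0)\pi,f\rangle}{|\widehat W(\cdot,0)\pi|}.
$$
Karamata's Tauberian theorem finishes the proof. ∎

## 6. Examples

In each example, two species follow the aging rule, with reactions $0\to1$ at rate $\lambda_0>0$ and $1\to0$ at rate $\lambda_1>0$. Put $\lambda=\lambda_0+\lambda_1$, so that $\rho=(\lambda_1,\lambda_0)^\top/\lambda$.

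### 6.1 Two stable species in $\mathbb R^d$

Let $\delta=\alpha_1-\alpha_0\ne0$. Write the first row of $\mathbf M$ as $t^{\alpha_0-1}(y_0,y_1)/\Gamma(\alpha_0)$. Then (4) becomes
$$
y_0'=\lambda_0(y_1-y_0),\qquad y_1'=\lambda_1(y_0-y_1)+\delta y_1/t.
$$
Eliminating $y_1$ gives $ty_0''+(\lambda t-\delta)y_0'-\delta\lambda_0y_0=0$, which is Kummer's equation in the variable $-\lambda t$. By (14), $y_0$ is entire and $y_0(0)=1$. Hence
$$
\mathbf M_{00}(t)=\frac{t^{\alpha_0-1}}{\Gamma(\alpha_0)}\,{}_1F_1(-\delta\rho_1;-\delta;-\lambda t),
$$
$$
\mathbf M_{01}(t)=\mathbf M_{00}(t)-\frac{t^{\alpha_0-1}}{\Gamma(\alpha_0)}\,{}_1F_1(1-\delta\rho_1;1-\delta;-\lambda t).
$$
The second row follows by exchanging the labels.

Recall that ${}_1F_1(a;b;-z)=z^{-a}\big(\Gamma(b)/\Gamma(b-a)+O(1/z)\big)$ as $z\to+\infty$ [10, §13.7]. It follows that $\mathbf M_{ij}(t)\sim\eta_it^{\bar\alpha-1}$, where
$$
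\eta_i=\frac{\rho_i\,\lambda^{\bar\alpha-\alpha_i}\,\Gamma(1+\alpha_i-\alpha_{1-i})}{\Gamma(\alpha_i)\,\Gamma(1+\bar\alpha-\alpha_{1-i})}.
$$
By (18),
$$
\mathbb E|Y(t)|^2\sim\frac{2d}{\bar\alpha}\,(K_0\eta_0+K_1\eta_1)\,t^{\bar\alpha},\qquad \bar\alpha=\frac{\lambda_1\alpha_0+\lambda_0\alpha_1}{\lambda_0+\lambda_1}.
$$
The exponent depends only on the ratio of the two rates. The prefactor also depends on their size, unlike in the case $\alpha_0=\alpha_1$.

### 6.2 A transition to normal diffusion

Let species 0 be stable with exponent $\alpha_0<1$. Let species 1 have $\beta_1>0$ and $w_1(t)=(1+t)^{-\alpha_1}$ with $\alpha_1>1$. By Theorem 9, the mean-squared displacement has index $\bar\alpha<1$ when
$$
\frac{\lambda_0}{\lambda_1}<\frac{1-\alpha_0}{\alpha_1-1},
$$
and it is asymptotically linear when the reverse strict inequality holds.

### 6.3 A gradient of reaction rates

Let two stable species with $\alpha_0<\alpha_1$ diffuse in a bounded interval with reflecting ends, and let the rates depend on $x$. Suppose $\lambda_1(x)/\lambda_0(x)$ has a unique maximizer $x_*$. Then $x_*$ is the unique minimizer of $\bar\alpha$, and Theorem 10 shows that $Y(t)\to x_*$ in probability. This happens however small the variation in the rates is.

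If instead $\alpha_0=\alpha_1$, the profile (21) does not depend on $t$. The solution then converges to a steady state supported on the whole interval.

## 7. Discussion

We have extended (2) to species with different memory and to space-dependent reaction rates. The resulting equations have a unique solution, which is the law of an explicit process. When reactions preserve the age of a trapped molecule, they average the anomalous exponents of the species.

### 7.1 A common memory kernel

Equations for species with identical movement were derived in [2–6]. For different diffusivities, (2) was stated and analyzed by Yang and Rademacher [11] and derived by Alexander and Lawley [1], the work closest to ours. Corollary 5 recovers their equation without regularity assumptions on a density, adds uniqueness, and proves their stochastic representation.

For a single species, related rigorous results are known for time-dependent coefficients [12, 13] and for Feynman–Kac transforms [14]. The compensation formula is a standard tool in that literature. Single-species limits of age-structured walks have recently been proved in [15, 16].

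### 7.2 Previous work on species-dependent exponents

The earlier models with different exponents that we know of assign each waiting period to a single species. They fall into two groups.

In the first group, a reaction resets the waiting time [17–19]. This is our release rule. Here $W=\operatorname{diag}(e^{-r_jt}w_j)$, and (3) reduces to the known equations with transport terms $\mathcal L_je^{-r_jt}\mathcal D_j(e^{r_jt}\mathbf q_j)$, where $\mathcal D_j$ is the fractional operator of species $j$. Reactions then cut off the long traps, and diffusion is normal at long times.

In the second group, the state changes only when a waiting period ends [20–22]. The smallest exponent then dominates, as it does for our frozen rule, where $F_j=w_j$.

The aging rule lies between these cases, since a long trap samples every species in its equilibrium proportion. To our knowledge, the kernel (14) and the averaging law in Theorem 9 are new. The proof of Theorem 3 uses the classical fact that the Laplace transform turns systems of the form (4) into first-order systems of hypergeometric type.

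### 7.3 Comparison to variable-order equations

Anomalous aggregation is known for scalar equations with a prescribed exponent $\alpha(x)$. Fedotov and Falconer [23] found it for lattice walks, Fedotov and Han [24] obtained the asymptotic profile, and Savov and Toaldo [25] proved aggregation results for the limiting process. See [26] for the surrounding semi-Markov theory.

The profile (21) has the same form as in the scalar case, and the last step of its proof adapts the classical argument for the Dynkin–Lamperti arcsine law [9, §8.6]. What is new in Theorem 10 is the mechanism: each species has a spatially constant exponent, and the variable order is produced by the reactions.

Several questions remain open here. Theorem 6 gives convergence after integration in time, and Theorem 9 concerns one-time distributions rather than paths. Theorem 10 omits the critical case $\alpha_*=1$. We have also not treated nonlinear reactions.
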